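\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newcommand{\rmq}{\medskip\noindent\textbf{Remark:} }

\newcommand{\kg}{\mathfrak g}
\newcommand{\kh}{\mathfrak h}
\newcommand{\km}{\mathfrak m}
\newcommand{\kp}{\mathfrak p}
\newcommand{\kq}{\mathfrak q}
\newcommand{\ku}{\mathfrak u}
\newcommand{\kb}{\mathfrak b}
\newcommand{\kn}{\mathfrak n}
\newcommand{\kt}{\mathfrak t}
\newcommand{\kz}{\mathfrak z}
\newcommand{\kl}{\mathfrak l}
\newcommand{\co}{\mathcal O}
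\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Harder--Narasimhan types in the Hitchin fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\noindent\textbf{Abstract:}
Let $G$ be a complex reductive group and $X$ a curve of genus $g\geq2$. If a $G$-bundle carries a semistable Higgs field with values in a line bundle $D$, the gaps between its consecutive slopes are at most $\deg D$. We prove that every Harder--Narasimhan type satisfying these inequalities occurs, with an irreducible Higgs field. This holds on every curve if $\deg D>2g-2$. For the canonical bundle it holds on the general curve, on every curve of genus at least $\dim G$, and in type $A$ on every curve of genus at least three. When $\deg D$ is large, all these types occur in the general Hitchin fibre. We also determine, for every curve and every $G$, the types of indecomposable bundles and of flat bundles.
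\bigskip

\noindent\textbf{Résumé:}
Nous déterminons les types de Harder--Narasimhan des $G$-fibrés sous-jacents aux fibrés de Higgs semi-stables, sous une hypothèse sur la courbe dans le cas canonique. En grand degré, nous montrons qu'ils apparaissent tous dans la fibre de Hitchin générale. Nous classifions aussi, sur toute courbe de genre au moins deux, les types des fibrés indécomposables et ceux des fibrés plats.

\section*{Introduction}

\subsection{The Shatz stratification}
Let $X$ be a smooth connected projective curve over $\mathbb C$, of genus $g\geq2$ and with canonical bundle $K$. Let $D$ be either $K$ or a line bundle of degree greater than $2g-2$. Let $G$ be a connected reductive group with Borel pair $(B,T)$, Weyl group $W$ and set of simple roots $\Delta$, and put $r=|\Delta|$. If $E$ is a principal bundle and its structure group acts on $V$, we write $V(E)$ for the associated bundle.

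A Higgs bundle is a pair $(E,\phi)$, where $E$ is a $G$-bundle on $X$ and $\phi\in H^0(\kg(E)\otimes D)$. It is \emph{semistable} if $\deg\kq(E_Q)\leq0$ for every $\phi$-invariant reduction $E_Q$ to a maximal parabolic subgroup. It is \emph{irreducible} if there is no such reduction, and it is then stable. The invariant polynomials of $\kg$, of degrees $d_i$, define the Hitchin fibration
\[
h:\mathcal M\longrightarrow\cA=\bigoplus_iH^0(X,D^{d_i})
\]
on the stack of Higgs bundles.

The bundle $E$ has a Harder--Narasimhan \emph{type} $(\mu,\delta)$. Here $\mu$ is a dominant rational cocharacter and $\delta\in\pi_1(G)$ is the topological class. For $GL_n$, $\mu$ is the list of slopes $\mu_1\geq\dots\geq\mu_n$. The type of $E$ defines the Shatz stratification of the moduli space of semistable Higgs bundles, and of each fibre of $h$. The subject of this article is to decide which strata are non-empty.

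\subsection{Small ranks and the projective line}
The argument by which Nitsure \cite{Ni} proves boundedness gives a necessary condition:
\begin{equation}\label{gap}
\pair{\alpha}{\mu}\leq\deg D\qquad\text{for all }\alpha\in\Delta.
\end{equation}
In rank two, Hitchin \cite{Hi} lists the bundles which occur in a stable pair. Gothen and Zúñiga-Rojas \cite{GZ} describe the strata in rank three by means of the $\mathbb G_m$-action. For $GL_n$, the types with integer slopes can be reached by Hecke modifications of the Hitchin section, as in the work of Hausel and Hitchin \cite{HH}.

On the projective line all slopes are integers, and the answer is known. For co-Higgs bundles, the sufficiency of \eqref{gap} is due to Rayan \cite{Ra} for $GL_n$, and to Biswas, García-Prada, Hurtubise and Rayan \cite{BGHR} for reductive groups. For $GL_n$, Larson and Vemulapalli \cite{LV} determine the strata of the general fibre. To our knowledge, the question was open in higher genus, already for $GL_n$ with $n$ arbitrary.

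\subsection{The main theorem}
\begin{thm}\label{main}
Assume that one of the following holds:
\begin{enumerate}
\item[(i)] $\deg D>2g-2$;
\item[(ii)] $D=K$ and $g\geq\dim G$;
\item[(iii)] $D=K$ and $X$ is general in moduli;
\item[(iv)] $D=K$, $g\geq3$, and all simple factors of $G$ are of type $A$.
\end{enumerate}
Then the following conditions on a type $(\mu,\delta)$ are equivalent:
\begin{enumerate}
\item[(a)] it is the type of a bundle carrying an irreducible Higgs field;
\item[(b)] it is the type of a bundle carrying a semistable Higgs field;
\item[(c)] it satisfies \eqref{gap}.
\end{enumerate}
\end{thm}

\subsection{The general Hitchin fibre}
For $GL_n$, the general fibre is the Picard stack of a spectral curve. Its strata are the loci of line bundles whose direct image has a prescribed polygon.

\begin{thm}\label{fibre}
Assume that $\deg D\geq g(r+2)^2$. There is a dense open subset of $\cA$ over each point $a$ of which the types occurring in $h^{-1}(a)$ are exactly those satisfying \eqref{gap}.
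\end{thm}

\subsection{Flat bundles}
A $G$-bundle is \emph{indecomposable} if it has no reduction to a proper Levi subgroup. The bound $2g-2$ on the gaps is familiar for indecomposable bundles \cite{Sc} and for bundles with a connection \cite{JP}. Gunning \cite{Gu} studied the latter in rank two. Here the converse requires no hypothesis on the curve.

\begin{thm}\label{flat}
A type $(\mu,\delta)$ is that of an indecomposable $G$-bundle if and only if $\pair{\alpha}{\mu}\leq2g-2$ for all $\alpha\in\Delta$. It is that of a $G$-bundle with a holomorphic connection if and only if, in addition, $\delta$ is a torsion element.
\end{thm}

Two points are not settled here. For $D=K$, Theorem \ref{main} leaves out special curves of genus two in type $A$, and special curves of genus less than $\dim G$ in the other types. We also do not know whether Theorem \ref{fibre} holds for $D$ of small degree, in particular for $D=K$.

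\subsection{The difficulty of fractional slopes}
To realize a type, one needs a semistable bundle under a Levi subgroup $M$ for which certain associated vector bundles, of slopes $\deg D-\pair{\alpha}{\mu}$, all have sections. These slopes can be close to zero, so Riemann--Roch gives nothing. In type $E_8$, for example, one needs stable bundles of ranks $2$, $3$ and $5$ whose tensor product has slope $1/30$ and has a section. Its Euler characteristic is $1-30(g-1)$.

For $GL_n$ and two slopes, this is close to Lange's conjecture, proved by Russo and Teixidor i Bigas \cite{RT}. We borrow from them the idea of starting from a curve with an elliptic component. What makes it work for every $G$ is that $M$ has finitely many orbits on the relevant representation. A section therefore lifts to an equivariant resolution of an orbit closure, where its deformations are unobstructed. The passage from these sections to Higgs fields rests on Kostant's theory of regular elements and on the monodromy of cameral curves.
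\bigskip

The first section recalls the necessary conditions and reduces the problem to a Levi subgroup of type $A$. The second constructs the bundles with sections, on an arbitrary curve.
\medskip

The third section shows that these bundles can be chosen to have enough Higgs fields. It is the only place where hypotheses (i)--(iv) are used. The fourth proves Theorem \ref{main}.
\medskip

The fifth section computes the differential of the Hitchin map and proves Theorem \ref{fibre}. The last one proves Theorem \ref{flat}.

\section{Harder--Narasimhan types}

\subsection{Reminders}
A bundle under a standard Levi subgroup $M$ has a degree $d\in\pi_1(M)$. Its \emph{slope} is the image $\mu$ of $d$ in $\pi_1(M)_{\mathbb Q}=X_*(Z_M)_{\mathbb Q}$. Every $G$-bundle has a unique reduction to a standard parabolic subgroup whose Levi bundle is semistable, with a slope $\mu$ that is positive on the simple roots outside the Levi subgroup. This is the canonical reduction, and it defines the type $(\mu,\delta)$; see \cite{Sch}. We use the following standard facts.
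\begin{enumerate}
\item[(F1)] If $E_M$ is semistable of slope $\mu$ and $Z_M^0$ acts on a representation $V$ by a character $\nu$, then $V(E_M)$ is semistable of slope $\pair{\nu}{\mu}$ \cite{RR}. Conversely, $E_M$ is semistable if $\km(E_M)$ is.
\item[(F2)] Suppose a $G$-bundle of class $\delta$ has a reduction to a standard parabolic subgroup whose Levi bundle is semistable of dominant slope $\mu$. Then it has type $(\mu,\delta)$.
\item[(F3)] A semistable vector bundle of integer slope $m$ receives non-zero maps from only finitely many line bundles of degree $m$, since these are among its Jordan--Hölder factors. In particular, if $F$ is semistable of slope at most $-1$, then $H^0(F(x))=0$ for general $x\in X$.
\end{enumerate}

\subsection{The necessary conditions}
\begin{lem}\label{nec}
Let $E$ be of type $(\mu,\delta)$ and let $\alpha\in\Delta$.
\begin{enumerate}
\item If $\pair{\alpha}{\mu}>\deg D$, no Higgs field on $E$ is semistable.
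\item If $\pair{\alpha}{\mu}>2g-2$, then $E$ is decomposable and has no holomorphic connection.
\end{enumerate}
\end{lem}
\begin{proof}
The canonical reduction induces a reduction $E_Q$ to the maximal parabolic subgroup attached to $\alpha$. By (F1), $(\kg/\kq)(E_Q)$ is filtered by semistable bundles of slopes at most $-\pair{\alpha}{\mu}$. In particular $\deg\kq(E_Q)>0$. In case (1), $(\kg/\kq)(E_Q)\otimes D$ has no section, so $E_Q$ is invariant under every Higgs field.

In case (2), the second fundamental form of a connection vanishes for the same reason. A connection on $E$ would then induce one on $\kq(E_Q)$, which has non-zero degree. Dually, the graded pieces of the nilradical of $\kq(E_Q)$ have vanishing $H^1$. Hence $E_Q$ comes from its Levi bundle.
\end{proof}

\subsection{Reduction to a Levi subgroup of type $A$}\label{setup}
A $G_{ad}$-bundle whose class is the image of $\delta$ lifts to a $G$-bundle of class $\delta$. The type of the lift is determined by $\delta$ and the type of the $G_{ad}$-bundle. The two bundles have the same parabolic and Levi reductions. Their spaces of Higgs fields, like their Hitchin bases, differ by the summand $H^0(D)\otimes\kz(\kg)$. Finally, the lift has a connection if and only if the $G_{ad}$-bundle has one and $\delta$ is torsion. So we may, and do, assume that \emph{$G$ is simple and adjoint}. Only finitely many types then satisfy \eqref{gap}.

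The next lemma is well known from the theory of bundles on elliptic curves \cite{Fr}.

\begin{lem}\label{levi}
For every type $(\mu,\delta)$ there are a standard Levi subgroup $M$ and an element $d\in\pi_1(M)$, of slope $\mu$ and with image $\delta$, such that $M_{ad}=\prod PGL_{n_i}$ and $d$ maps to a generator of each $\pi_1(PGL_{n_i})$.
\end{lem}
\begin{proof}
Lift the degree of the canonical Levi bundle to a cocharacter
\[
\lambda=\mu+\sum_{\alpha} c_\alpha\alpha^\vee,\qquad 0\leq c_\alpha<1,
\]
where $\alpha$ runs over the simple roots of that Levi subgroup. Let $M$ correspond to the roots with $c_\alpha\neq0$, and let $d$ be the class of $\lambda$. On each simple factor of $M_{ad}$, $\lambda$ gives a coweight with no integer coordinate in the basis of simple coroots. Its class is therefore that of a minuscule coweight with the same property. By the tables of root systems, this happens only in type $A_{n-1}$, for $\omega_k^\vee$ with $k$ prime to $n$.
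\end{proof}

\emph{From now on we fix a type satisfying \eqref{gap} and a pair $(M,d)$ as in the lemma.} Let $P$ be the standard parabolic subgroup with Levi subgroup $M$, and let $I$ be the set of simple roots outside $M$. These roots identify the centre $Z$ of $M$ with $\mathbb G_m^I$. Let $\rho:\mathbb G_m\to Z$ be the diagonal and let $\kz$ be the Lie algebra of $Z$. The action of $Z$ gives
\[
\kg=\bigoplus_{\nu\in\mathbb Z^I}\kg_\nu,\qquad
\km=\kg_0,\qquad
\kp=\bigoplus_{\nu\geq0}\kg_\nu,\qquad
\ku=\bigoplus_{\nu>0}\kg_\nu,\qquad
\kp^-=\bigoplus_{\nu\leq0}\kg_\nu.
\]
We write $|\nu|$ for the sum of the coordinates of $\nu$, and put
\[
V_\alpha=\kg_{-\alpha},\qquad V=\bigoplus_{\alpha\in I}V_\alpha,\qquad
V^\circ=\prod_{\alpha\in I}(V_\alpha\setminus\{0\}).
\]
Each $V_\alpha$ is an irreducible $M$-module of highest weight $-\alpha$ \cite{Ko2}. The group $M$ has finitely many orbits on $V$ \cite{Ri}.

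If $E_M$ is semistable of degree $d$, then $\km(E_M)$ is the sum of $\kz\otimes\co$ and of the bundles of traceless endomorphisms of some stable vector bundles. Hence
\begin{equation}\label{simple}
H^0(\km(E_M))=\kz.
\end{equation}

\section{Semistable bundles with sections}

The goal of this section is the following statement.

\begin{prop}\label{BN}
On every curve $X$ of genus $g$ there is a semistable $M$-bundle $E_M$ of degree $d$ such that $H^0(V_\alpha(E_M)\otimes D)\neq0$ for all $\alpha\in I$.
\end{prop}

We look for $E_M$ as the twist of an $M$-bundle $F$ by the $Z$-bundle $\rho(D)$. Then
\begin{equation}\label{twist}
\kg_\nu(E_M)=\kg_\nu(F)\otimes D^{|\nu|}.
\end{equation}
Thus $F$ must be semistable of degree $d'=d-(\deg D)\rho$, and each $V_\alpha(F)$ must have a section. This problem involves $D$ only through its degree. The slope of $V_\alpha(F)$ is $\deg D-\pair{\alpha}{\mu}\geq0$.

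\subsection{A deformation lemma}
Let $O\subset V^\circ$ be an $M$-orbit. Choose an $M$-equivariant projective resolution $\tilde O\to\overline O$ of its closure in $V$, which is an isomorphism over $O$.

\begin{defi}
An \emph{$O$-pair} on a projective nodal curve $C$ is an $M$-bundle $F$ together with a section $\tilde s$ of $\tilde O(F)$ which lies in $O(F)$ outside a finite subset of $C$.
\end{defi}

An $O$-pair gives a non-zero section of each $V_\alpha(F)$.

\begin{lem}\label{unobs}
Let $\mathcal X\to S$ be a flat projective family of nodal curves. An $O$-pair on the fibre over a point of $S$ extends to a family of $O$-pairs over an étale neighbourhood of that point.
\end{lem}
\begin{proof}
The $O$-pairs on the fibres form an algebraic stack locally of finite type over $S$, which is open in the stack of maps to $[\tilde O/M]$. As $\tilde O$ is smooth, the obstructions to lifting $(F,\tilde s)$ along an infinitesimal extension of the curve lie in $\mathbb H^2$ of the complex
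\[
\km(F)\longrightarrow\tilde s^{\,*}T_{\tilde O(F)/C},
\]
placed in degrees $0$ and $1$. On a curve, this group is the $H^1$ of the cokernel. The arrow is surjective wherever $\tilde s$ lies in the open orbit. The cokernel therefore has finite support, and the group vanishes. So the stack is smooth over $S$.
\end{proof}

\subsection{The elliptic case}
\begin{lem}\label{ell}
On an elliptic curve $Y$ there is, for some orbit $O\subset V^\circ$, an $O$-pair whose bundle $F_Y$ is semistable of degree $d'$.
\end{lem}
\begin{proof}
Semistable $M$-bundles of degree $d'$ exist: lift a product of projectivized stable bundles \cite{At}. Let $F_Y$ be one of them. If $V_\alpha(F_Y)$ has positive slope, it has a section by Riemann--Roch. If it has slope zero, it contains a line bundle of degree zero by Atiyah's classification. Since $Z=\mathbb G_m^I$, a twist of $F_Y$ by a $Z$-bundle of degree zero makes all these line bundles trivial at once.

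We obtain a section $s$ of $V(F_Y)$ with no zero component. There are finitely many orbits in $V$, so $s$ lies in a single orbit $O\subset V^\circ$ outside a finite set. It lifts to $\tilde O(F_Y)$ by properness.
\end{proof}

\subsection{Proof of Proposition \ref{BN}}\label{constr}
Take the pair of Lemma \ref{ell} and a general point $p\in Y$, so that $s(p)\in O$. Attach to $Y$ at $p$ a smooth curve $X'$ of genus $g-1$, and call the resulting curve $X_0$. The trivial bundle on $X'$, with constant section $s(p)$, extends the pair to $X_0$.

Let $\mathcal X\to S$ be a one-parameter smoothing of $X_0$ with regular total space. By Lemma \ref{unobs}, after an étale base change the pair extends to $\mathcal X$. Let $\mathcal F$ be its bundle. On a smooth fibre, the degree of $\mathcal F$ is the sum of its degrees on $Y$ and $X'$, namely $d'$.

The vector bundle $\km(\mathcal F)$ is semistable of degree zero on both components of $X_0$, so it is nef on $X_0$. It is then nef on a very general fibre \cite[Prop.~1.4.14]{La}. Having degree zero, it is semistable there, and so is $\mathcal F$.

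We now have a semistable $O$-pair on one smooth curve of genus $g$. By Lemma \ref{unobs} and the openness of semistability, there is one on every curve of a dense open subset of the moduli space of curves.

Finally let $X$ be arbitrary. It is the special fibre of a smooth family over a discrete valuation ring whose generic fibre carries a semistable $O$-pair. By semistable reduction \cite{Fa,He}, after a finite extension of the ring the bundle of this pair extends, with semistable special fibre $F$. Upper semicontinuity gives $H^0(V_\alpha(F))\neq0$ for all $\alpha\in I$. \qed

\section{Generation by global sections}

A vector bundle is \emph{generically generated} if its global sections span its general fibre. By Riemann--Roch, $F^*\otimes K$ is generated at a point $x$ if and only if
\begin{equation}\label{crit}
h^0(F(x))=h^0(F).
\end{equation}

\begin{prop}\label{gen}
Suppose that $M\neq G$. Under any of the hypotheses {\rm(i)--(iv)} of Theorem \ref{main}, the bundle of Proposition \ref{BN} can be chosen so that $\kp(E_M)\otimes D$ is generically generated.
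\end{prop}

We must check \eqref{crit}, for general $x$, for the semistable bundles
\[
F=\kg_{-\nu}(E_M)\otimes K\otimes D^{-1},\qquad\nu\geq0.
\]
In case (i) their slopes are at most $-1$, and (F3) applies. In the rest of this section $D=K$.

\rmq Stability alone is not enough when $D=K$. Let $L$ be a line bundle of degree $-1$, and let $A$ be the universal extension of $\co^g$ by $L$. Its proper non-zero subbundles have degree at most $-1$, so it is stable. The map $H^1(L)\to H^1(A)$ is zero, hence so is $H^1(\cHom(\co^g,L))\to H^1(\cEnd A)$. By Serre duality, every Higgs field on $A$ preserves $L$.

\subsection{Curves of large genus}
Case (ii) follows from the next lemma, since the $\kg_\nu$ have dimension less than $\dim G$. It is a special case of an estimate of Landesman and Litt \cite{LL}.

\begin{lem}
If $F$ is semistable of slope at most zero and $\rk F<g$, then $F^*\otimes K$ is generically generated.
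\end{lem}
\begin{proof}
Otherwise there is a line subbundle $N\subset F$ such that $H^0(F^*\otimes K)\to H^0(N^*\otimes K)$ is zero. Dually $H^1(N)\to H^1(F)$ is zero, so
\[
h^0(F/N)\geq h^1(N)\geq g-1-\deg N.
\]
Let $F'\subset F/N$ be the subsheaf generated by global sections. Its inverse image in $F$ has degree at most zero, so $\deg F'\leq-\deg N$. A globally generated bundle satisfies $h^0(F')\leq\deg F'+\rk F'$. Hence $g-1\leq\rk F-1$, a contradiction.
\end{proof}

\subsection{The general curve}
For case (iii) we return to the construction of \S\ref{constr}. The line bundle
\[
\mathcal K=\omega_{\mathcal X/S}(-(2g-3)Y)
\]
is the canonical bundle on the smooth fibres. Its restriction to $Y$ is $\co((2g-2)p)$. Its restriction to $X'$ is a line bundle $\kappa$ of degree zero, which is trivial if $g=2$. Let $\mathcal E$ be the twist of $\mathcal F$ by $\rho(\mathcal K)$.

On $Y$, the bundle $\kg_{-\nu}(\mathcal E)$ is semistable of slope $-\pair{\nu}{\mu}$. For $\nu>0$ it has no section. This is clear if the slope is negative. If the slope is zero, it follows from (F3) and \eqref{twist}, because $p$ is general. For $\nu=0$, the space of sections is $\kz$, as in \eqref{simple}.

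On $X'$, the same bundle is a sum of copies of $\kappa^{-|\nu|}$. The line bundle $K_{X'}\otimes\kappa^{|\nu|}$ has a non-zero section. So for general $x\in X'$, the sections of $\kappa^{-|\nu|}(x)$ have no pole, by \eqref{crit}. As $\deg\kappa=0$, they are determined by their value at $p$. It follows that
\[
h^0(X_0,\kg_{-\nu}(\mathcal E)(x))\leq
\begin{cases}0&\text{if }\nu>0,\\ \dim\kz&\text{if }\nu=0.\end{cases}
\]
These inequalities persist under both deformations made in \S\ref{constr}. They therefore hold on the general curve, where they imply \eqref{crit}. There are finitely many types to consider, so a single open set of curves works for all of them.

\subsection{Groups of type $A$}
In case (iv) we give a direct construction. The bundle $E_M$ is represented by vector bundles $A_1,\dots,A_m$, each of coprime rank and degree, whose slopes satisfy $0\leq\mu_i-\mu_{i+1}\leq2g-2$. We need them to be stable, with non-zero maps $A_i\to A_{i+1}\otimes K$, and we need \eqref{crit} for $\cHom(A_i,A_j)$ when $i\leq j$.

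A reduced fraction $q=e/n$ with $n\geq2$ has two Farey parents $q^\pm=e^\pm/n^\pm$. They are characterized by $n^\pm\geq1$ and
\[
e=e^-+e^+,\qquad n=n^-+n^+,\qquad e^+n^--e^-n^+=1.
\]
We have $\lfloor q\rfloor\leq q^-<q<q^+\leq\lceil q\rceil$, and every fraction strictly between $q^-$ and $q^+$ has denominator at least $n$.

\begin{defi}
A \emph{Farey bundle} of integer slope is a line bundle of that degree. A Farey bundle of non-integer slope $q$ is a non-split extension
\[
0\to A^-\to A\to A^+\to0,
\]
where $A^\pm$ is a Farey bundle of slope $q^\pm$.
\end{defi}

These bundles are stable, by a classical induction. A proper stable subbundle of $A$ of slope at least $q$ has rank less than $n$, hence slope at least $q^+$. It would map isomorphically to $A^+$ and split the extension.

The group $\Ext^1(A^+,A^-)$ has constant positive dimension. So the Farey bundles of slope $q$ form an irreducible family, preserved by $\Pic^0(X)$. Each is filtered by line bundles of degrees $\lfloor q\rfloor$ and $\lceil q\rceil$.

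\begin{lem}\label{farey1}
Assume $g\geq3$ and fix $x\in X$. A general Farey bundle $A$ satisfies $h^0(\cEnd(A)(x))=1$.
\end{lem}
\begin{proof}
This is true for line bundles, and we argue by induction on the rank. The bundles $\cHom(A^-,A^+)(x)$ and $\cHom(A^+,A^-)(x)$ are filtered by line bundles of degree at most $2\leq g-1$. After a general twist of $A^+$ of degree zero, neither has a section.

A map $A\to A(x)$ then preserves $A^-$ and induces scalars on $A^-$ and $A^+$, which determine it. If the two scalars differ, the extension class maps to zero in $H^1(\cHom(A^+,A^-)(x))$. This group is a quotient of $\Ext^1(A^+,A^-)$, and it is non-zero by Riemann--Roch. So the scalars agree for a general extension.
\end{proof}

\begin{lem}\label{farey2}
Let $q_1\leq\dots\leq q_m$ be rational numbers. There are Farey bundles $B_i$ of slopes $q_i$ with non-zero maps $B_i\to B_{i+1}$, each $B_i$ lying in a prescribed dense open subset of its family.
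\end{lem}
\begin{proof}
Consider two consecutive slopes $q\leq q'$. Suppose first that $[q,q']$ contains no integer, and let $c$ be a fraction of smallest denominator in this interval. If $q<c$, then $q^+\leq c$. Hence iterating $q\mapsto q^+$ leads to $c$, and likewise iterating $q'\mapsto q'^-$ leads to $c$. A Farey bundle of slope $q$ thus has a Farey quotient of slope $c$, and one of slope $q'$ has a Farey subbundle of slope $c$. Both operations are surjective onto the family of slope $c$. We take the quotient and the subbundle to be equal.

If $[q,q']$ contains an integer, we use instead the quotient line bundle $L$ of degree $\lceil q\rceil$ and the line subbundle of degree $\lfloor q'\rfloor$. We take the latter to be the twist of $L$ by a fixed effective divisor.

In either case, a general bundle of slope $q$ maps non-trivially to a member of any given dense open set of bundles of slope $q'$. The lemma follows by descending induction on $i$.
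\end{proof}

Apply Lemma \ref{farey2} to the slopes $q_i=\mu_i+i(2g-2)$, with the open sets of Lemma \ref{farey1}, and put $A_i=B_i\otimes K^{-i}$. This gives the required maps, and \eqref{crit} for $i=j$.

Now cut the sequence at each $i$ with $\mu_i-\mu_{i+1}<1$, and twist the resulting segments by independent general line bundles of degree zero. At a cut, $\cHom(A_i,A_{i+1})\otimes K$ has slope greater than $g-1$, so it still has a section. Let $i<j$. If $\mu_i-\mu_j\geq1$, then (F3) gives \eqref{crit}. Otherwise $A_i$ and $A_j$ lie in different segments. Then $\cHom(A_i,A_j)(x)$ is filtered by general line bundles of degree at most $2\leq g-1$, and it has no section. This finishes the proof of Proposition \ref{gen}. \qed

\section{Irreducible Higgs fields}

\subsection{Regular elements}
Let $\chi:\kg\to\kt/W$ be the characteristic map. Pulling back $\kt\to\kt/W$ gives a $W$-torsor over the regular semisimple locus, called the cameral cover. Let $f=\sum_{\alpha\in\Delta}e_{-\alpha}$ be a sum of non-zero root vectors. By Kostant \cite{Ko1}, every element of $f+\kb$ is regular, and $f+\kb$ contains an affine subspace mapping isomorphically to $\kt/W$.

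\begin{lem}\label{reg}
Let $s\in V^\circ$.
\begin{enumerate}
\item The cameral cover of the regular semisimple locus of $s+\kp$ is connected.
\item The set $R_s$ of $y\in\km$ such that $y+s$ is not regular in $\kg$ has codimension at least two in $\km$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $s_0=\sum_{\alpha\in I}e_{-\alpha}$. Its image is the only point of $\prod\mathbb P(V_\alpha)=V^\circ/Z$ fixed by $B\cap M$. By Borel's fixed point theorem, $s_0$ lies in the closure of the orbit $Ms$.

Both properties are invariant under $M$, and if they hold at $s_0$ they hold near it. For (1), translate by $s-s_0$ a finite set of loops whose monodromies generate $W$. For (2), conjugation by $\rho$ shows that $R_s$ is a closed cone, so its dimension is upper semicontinuous in $s$. We may thus assume $s=s_0$.

Then (1) follows from the inclusion $f+\kb\subset s_0+\kp$. For (2), note that $\chi(y+s_0)=\chi(y)$. So $R_{s_0}$ lies in the hypersurface of $\km$ where the discriminant of $\kg$ vanishes. Each component of this hypersurface is defined by a non-constant $M$-invariant polynomial. By Kostant's theorem for $M$, it contains a point $y$ of $(f-s_0)+(\kb\cap\km)$. For such a point $y+s_0\in f+\kb$ is regular. Hence no component is contained in $R_{s_0}$.
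\end{proof}

\subsection{Monodromy of the cameral curve}
Let $E_M$ be as in Proposition \ref{BN}, and let $E$ be the induced $G$-bundle. It has type $(\mu,\delta)$ by (F2). Choose $s\in H^0(V(E_M)\otimes D)$ with no zero component. We consider the affine space of Higgs fields on $E$
\[
\cV=s+H^0(\kp(E_M)\otimes D).
\]

\begin{prop}\label{irr}
If $M\neq G$ and $\kp(E_M)\otimes D$ is generically generated, a general $\phi\in\cV$ is irreducible.
\end{prop}
\begin{proof}
Let $X^\circ\subset X$ be the dense open set where $\kp(E_M)\otimes D$ is generated and $s$ takes values in $V^\circ$. For $x\in X^\circ$, evaluation gives, after trivializing the fibres, a surjective affine map $\ev_x:\cV\to s(x)+\kp$.

Let $U\subset\cV\times X^\circ$ be the locus where $\phi(x)$ is regular semisimple, and let $\tilde U\to U$ be the cameral cover. By Lemma \ref{reg}(1), its restriction to each slice $U\cap(\cV\times\{x\})$ is connected. In particular its monodromy group is $W$.

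Over a dense Zariski open subset of $\cV$, the projection $U\to\cV$ is a topological fibration in punctured curves. So the monodromy group $\Gamma$ of its general fibre is a normal subgroup of $W$. It suffices to prove that $\Gamma\neq1$. Indeed, $\kt^\Gamma$ is then a proper $W$-submodule of $\kt$, hence zero. On the other hand, a proper $\phi$-invariant parabolic reduction places $\Gamma$ in the Weyl group of a proper Levi subgroup, which has non-zero invariants in $\kt$.

Suppose that $\Gamma=1$. Let $N$ be the normalization of $\cV\times X^\circ$ in $\tilde U$. Its branch locus is a divisor, by purity. If a component dominated $\cV$, the general curve $\{\phi\}\times X^\circ$ would meet it transversally, away from the other components, and would have non-trivial local monodromy there. So the branch locus is of the form $\Sigma\times X^\circ$.

The cover is pulled back by the evaluation map, which is smooth. Hence $\Sigma$ is invariant under translation by the sections of $\kp(E_M)\otimes D$ that vanish at $x$, for every $x\in X^\circ$. As $h^0(D)\geq2$, the subspaces $H^0(D(-x))$ span $H^0(D)$. Therefore $\Sigma$ is invariant under translation by $H^0(D)\otimes\kz$.

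Fix $x\in X^\circ$ and $\omega\in H^0(D)$ with $\omega(x)=1$ in a chosen trivialization, and view $\rho$ as an element of $\kz$. The restriction of $N$ to $(\cV\setminus\Sigma)\times\{x\}$ is a connected $W$-torsor. It carries a $W$-equivariant map to $\kt$ lifting $\phi\mapsto\chi(\phi(x))$. Choose a finite union $\Lambda$ of based loops in $\cV\setminus\Sigma$ over which this torsor is connected. The translates $\Lambda+t\,\omega\otimes\rho$, for $t\geq0$, remain in $\cV\setminus\Sigma$. So the torsor is connected over each of them.

For large $t$, the point $\chi(\phi(x)/t)$ is uniformly close to $\chi(\rho)$ on this translate. The inverse image in $\kt$ of a small neighbourhood of $\chi(\rho)$ is a disjoint union indexed by $W/W_M$, because the stabilizer of $\rho$ is $W_M$. Since $M\neq G$, the torsor is disconnected over the translate. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
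Condition (a) implies (b), and (b) implies (c) by Lemma \ref{nec}. Assume (c). If $M\neq G$, Propositions \ref{gen} and \ref{irr} give (a).

If $M=G$, then $G=PGL_n$ and we need a semistable vector bundle of rank $n$ and prescribed degree. Let $\pi:X_\eta\to X$ be the cyclic étale cover defined by a line bundle $\eta$ of order $n$. The direct image of any line bundle on $X_\eta$ is semistable of the same degree. By Riemann--Roch, $D\otimes\eta$ has a non-zero section, which we view as a section of $\pi^*D$. Multiplication by it is a Higgs field on the direct image. Its eigenvalues are generically distinct and are permuted transitively by monodromy, so it is irreducible. \qed

\section{The general fibre}

In this section $\deg D\geq g(r+2)^2$. When no confusion can arise, we omit the principal bundle from the notation for associated bundles.

\subsection{A dévissage of the tangent space}
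Let $H$ be a connected reductive group, and let $Q\subset H$ be a parabolic subgroup with Levi quotient $L$. Consider a $Q$-bundle and a section $\phi$ of $\kq\otimes D$ which, as a section of $\kh\otimes D$, is everywhere regular and generically semisimple. For a $Q$-stable subquotient $\mathfrak a$ of $\kh$, put
\[
\cC(\mathfrak a)=\operatorname{coker}\big(\ad\phi:\mathfrak a\to\mathfrak a\otimes D\big).
\]
By Kostant's regularity criterion \cite{Ko1}, the differentials of the invariant polynomials identify $\cC(\kh)$ with $\bigoplus D^{d_i}$. Thus $H^0(\cC(\kh))$ is the tangent space of the Hitchin base of $H$. The differential of the Hitchin map is the natural map
\[
\mathbb H^1(\kh\to\kh\otimes D)\longrightarrow H^0(\cC(\kh)).
\]

\begin{lem}\label{dev}
The image of $\phi$ in $\kl\otimes D$ is everywhere regular, the map $\ad\phi$ is injective on the sheaf $\kh/\kq$, and there is an exact sequence
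\[
0\to\cC(\kl)\to\cC(\kh)\to\cC(\kh/\kq)\to0.
\]
\end{lem}
\begin{proof}
The map $\ad\phi$ is generically invertible on $\kh/\kq$ and on the nilradical of $\kq$. The first fact gives the exact sequence with $\cC(\kq)$ in place of $\cC(\kl)$. In particular $\cC(\kq)$ is torsion-free. By the second fact, the kernel of the surjection $\cC(\kq)\to\cC(\kl)$ is torsion, hence zero. So $\cC(\kl)$ is locally free, which is the regularity assertion.
\end{proof}

\subsection{The Hitchin map of the Levi subgroup}
\begin{lem}\label{domM}
Let $E_M$ be semistable. For general $\phi_M\in H^0(\km\otimes D)$, the Hitchin map of $M$, restricted to this vector space, is a submersion at $\phi_M$.
\end{lem}
\begin{proof}
We first choose a Borel reduction of $E_M$. Represent a simple factor of the induced $M_{ad}$-bundle by a semistable vector bundle $A$, of rank $n\leq r+1$ and slope $q$. Take line bundles $L_i$ of degrees $\lfloor q\rfloor-2g(n-i)$, for $1\leq i<n$. Each $A\otimes L_i^{-1}$ is globally generated, so a general map $\bigoplus L_i\to A$ is injective on every fibre. Let $L_n$ be its cokernel. We obtain a flag with graded pieces $L_1,\dots,L_n$, and
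\[
\deg L_{i+1}-\deg L_i\geq2g,\qquad
\deg L_n-\deg L_1\leq(n-1)\big(1+g(n+2)\big)\leq\deg D-2g.
\]

These flags define a Borel subalgebra bundle $\kb_M\subset\km$, with nilradical $\kn_M$. The bundles $\km/\kb_M$, $\kn_M\otimes D$ and $\kb_M\otimes D$ are filtered by line bundles of degree at least $2g$. So they are globally generated and have vanishing $H^1$.

In a Borel subalgebra, the non-regular elements have codimension at least two. Indeed, they lie in the union of the root hyperplanes, each of which contains a regular nilpotent element. Hence a general $\phi\in H^0(\kb_M\otimes D)$ is everywhere regular in $\km$ and generically semisimple. The vanishing statements above make the following maps surjective:
\[
H^0(\kb_M\otimes D)\to H^0(\kt\otimes D)=H^0(\cC(\kt)),
\]
\[
H^0(\km\otimes D)\to H^0((\km/\kb_M)\otimes D)\to H^0(\cC(\km/\kb_M)).
\]
By Lemma \ref{dev}, $H^0(\km\otimes D)\to H^0(\cC(\km))$ is surjective. So the map is a submersion at $\phi$, and hence at a general point.
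\end{proof}

\subsection{Proof of Theorem \ref{fibre}}
Since $\deg D>2g$, the cameral curve of a general $a\in\cA$ is smooth and connected \cite[Prop.~4.6.1, 4.7.1]{Ng}. Every point of $h^{-1}(a)$ is then irreducible, and its type satisfies \eqref{gap} by Lemma \ref{nec}.

For the converse, it suffices to construct a family of Higgs bundles of our fixed type which dominates $\cA$. Let $E_M$ and $s$ be as in the previous section. Choose a family of $P$-bundles with Levi bundle $E_M$, parametrized by a smooth variety $S$, with the following property: at some point $0\in S$ the bundle is induced from $E_M$, and the Kodaira--Spencer map $T_0S\to H^1(\ku)$ is surjective. Such a family exists because the stack of these bundles is smooth. All its members have type $(\mu,\delta)$ by (F2).

The subspace $V\oplus\kp$ is $P$-stable, and $P$ acts on $(V\oplus\kp)/\kp=V$ through $M$. Moreover $H^1(\kp\otimes D)=0$ for every member of the family, by (F1). So the lifts of $s$ to $(V\oplus\kp)\otimes D$ form an affine bundle $\mathcal N\to S$. We show that $h:\mathcal N\to\cA$ is a submersion at one point.

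Take $\phi=\phi_M+s$ over $0\in S$, with $\phi_M\in H^0(\km\otimes D)$ general. In the total space of $\km\otimes D$, consider the points $y$ over $x\in X$ such that $y+s(x)$ is not regular. They have codimension at least two in each fibre with $s(x)\in V^\circ$, by Lemma \ref{reg}(2). They have codimension at least one in the finitely many other fibres. As $\km\otimes D$ is globally generated, $\phi$ is everywhere regular and generically semisimple. It is a section of $\kp^-\otimes D$, so Lemma \ref{dev} applies to the parabolic subgroup opposite to $P$.

The tangent space of $\mathcal N$ at $\phi$ surjects onto $\mathbb H^1$ of the complex $\ad\phi:\ku\to\kp\otimes D$. The quotient of this complex by $\km\otimes D$ is the complex attached to $\kg/\kp^-$, whose differential is injective. So this $\mathbb H^1$ equals $H^0(\mathcal Q)$, where $\mathcal Q$ is the cokernel of $\ku\to\kp\otimes D$. We obtain a commutative diagram with exact rows:
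\[
\begin{array}{ccccccccc}
0&\to&\km\otimes D&\to&\mathcal Q&\to&\cC(\kg/\kp^-)&\to&0\\
&&\downarrow&&\downarrow&&\|&&\\
0&\to&\cC(\km)&\to&\cC(\kg)&\to&\cC(\kg/\kp^-)&\to&0.
\end{array}
\]
The left arrow is surjective on global sections by Lemma \ref{domM}. The map $H^0(\mathcal Q)\to H^0(\cC(\kg/\kp^-))$ is surjective because $H^1(\km\otimes D)=0$. Hence $H^0(\mathcal Q)\to H^0(\cC(\kg))$ is surjective, as required. \qed

\section{Indecomposable bundles and connections}

We prove Theorem \ref{flat}. The inequalities are necessary by Lemma \ref{nec}, and the condition on $\delta$ was dealt with in \S\ref{setup}. For the converse we take $D=K$ and use the following proposition.

\begin{prop}\label{nilp}
There is a $P$-bundle $E_P$, with semistable Levi bundle of degree $d$, such that
\[
H^0(\kg(E_P))=H^0(\ku(E_P)).
\]
\end{prop}
\begin{proof}
Take $E_M$ from Proposition \ref{BN}. Twist it by a $Z$-bundle whose component at $\alpha$ is general of degree zero if $\pair{\alpha}{\mu}=0$, and trivial otherwise. For the roots of the first kind, $V_\alpha(E_M)\otimes K$ has slope $2g-2>g-1$, so it still has a section. By (F1) and (F3) we now have $H^0(\kg_{-\nu}(E_M))=0$ for all $\nu>0$.

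By Serre duality, there is a non-zero class $c_\alpha\in H^1(\kg_\alpha(E_M))$ for each $\alpha\in I$. As $\ku/[\ku,\ku]=\bigoplus_{\alpha\in I}\kg_\alpha$ and $X$ is a curve, these classes lift to a $P$-bundle $E_P$ with Levi bundle $E_M$.

Let $\xi$ be a section of $\kg(E_P)$. By the vanishing above, it lies in $\kp(E_P)$. By \eqref{simple}, its image in $\km(E_M)$ is an element $z\in\kz$. The obstruction to lifting $z$ to $(\kp/[\ku,\ku])(E_P)$ is, up to sign, $\sum_{\alpha\in I}\alpha(z)c_\alpha$. So $\alpha(z)=0$ for all $\alpha\in I$, and $z=0$.
\end{proof}

The $G$-bundle $E$ induced from $E_P$ has type $(\mu,\delta)$, and all sections of $\kg(E)$ are nilpotent. A reduction to a proper Levi subgroup would provide a non-zero semisimple section. So $E$ is indecomposable.

We conclude by the argument of Weil and Atiyah; see \cite{AB} for principal bundles. The Atiyah class of $E$ comes from $H^1(\kp(E_P)\otimes K)$. Since $\kp$ and $\ku$ are orthogonal for the Killing form, it pairs to zero with $H^0(\kg(E))$. It therefore vanishes by Serre duality, and $E$ has a holomorphic connection. \qed

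\end{document}
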